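\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}

\begin{document}

\title[Short proofs of sine and sawtooth inequalities]{Short proofs of the optimal sine and sawtooth inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esser, Tao, Totaro, and Wang found the inequality $\sum_{k=1}^m a_k\sin kx\leq 1$ with the largest coefficient sum, together with a counterpart for the sawtooth function. We give short, self-contained proofs of both theorems, with the same coefficients and the same extremal measures.
\end{abstract}

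\maketitle

We give a short proof of the theorem of Esser, Tao, Totaro, and Wang \cite{ETTW} that maximizes $a_1+\dots+a_m$ subject to
$$\sum_{k=1}^m a_k\sin kx\leq 1\quad\text{for all real }x$$
(Theorem \ref{sine}). At each $x$, their polynomial is a convex combination of the numbers $1$, $0$, and $-1$. The identity that supplies these numbers also proves optimality, and the only Fourier analysis needed is the summation of a finite geometric series.

We also reprove their theorem for the \emph{sawtooth function} $g(x)=x+\lfloor \frac12-x\rfloor$ (Theorem \ref{sawtooth}). The original proof rests on an estimate which is converted to a sum of integrals and checked in five cases. We obtain that estimate from one telescoping sum and a count of odd integers.

Each theorem has a dual form, which bounds the least of the expected values of $\sin kx$ or $g(kx)$, $1\leq k\leq m$, for a random real number $x$. We prove these forms as well, including their sharpness.

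The sine problem has an older history. Szeg\H{o} \cite{Szego} found the best constant and the extremal polynomials in the inequality $\|\widetilde f\|_\infty\leq C\|f\|_\infty$, where $f$ is a real trigonometric polynomial of degree at most $m$ and $\widetilde f$ is its conjugate. Taikov \cite{Taikov} obtained the constant by another method, and Serkov \cite{Serkov} described the complex extremal polynomials. Szeg\H{o}'s constant is the maximum sought above. Indeed, taking the odd part of $f$ preserves $\widetilde f(0)$ without increasing the norm, and for $f=\sum a_k\sin kx$ we have $\|f\|_\infty=\max f$ and $|\widetilde f(0)|=|\sum a_k|$.

Thus the theorems below are known, and our contribution is to shorten their proofs. The comparisons we make are with \cite{ETTW}; we have not been able to compare Section \ref{sectionsine} with the full texts of \cite{Szego,Taikov,Serkov}. Borrowed ideas are identified after each theorem, and no proof depends on a cited result.

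\section{The sawtooth inequality by telescoping}
\label{sectionsawtooth}

This section treats the sawtooth function. We write $\E_\mu$ for integration in $x$ against a Borel probability measure $\mu$ on $\R$. As in \cite{ETTW}, optimality comes from the easy direction of linear programming duality, which we record for use in both sections.

\begin{proposition}
\label{duality}
Let $h\colon\R\to\R$ be a bounded Borel function. Suppose that $a_1,\dots,a_m\geq 0$ have sum $c>0$ and satisfy $\sum_k a_kh(kx)\leq 1$ for all $x$. Suppose also that a probability measure $\mu_m$ satisfies $\E_{\mu_m}h(kx)=1/c$ for $1\leq k\leq m$.
\begin{itemize}
\item[(i)] If $b_1,\dots,b_m$ are real and $\sum_k b_kh(kx)\leq 1$ for all $x$, then $\sum_k b_k\leq c$.
\item[(ii)] Every probability measure $\mu$ satisfies $\min_{1\leq k\leq m}\E_\mu h(kx)\leq 1/c$, and $\mu_m$ gives equality.
\end{itemize}
\end{proposition}

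\begin{proof}
Integrate the inequality with coefficients $b_k$ against $\mu_m$, and the one with coefficients $a_k$ against $\mu$.
\end{proof}

The number $g(x)$ is the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$. Put $\{x\}=x-\lfloor x\rfloor$. Checking on $(0,\frac12]$ and $(\frac12,1]$ shows that $g(x)=\{-x\}-\{-2x\}$, and hence
\begin{equation}\label{telescope}
\sum_{\nu=0}^r g(2^\nu x)=\{-x\}-\{-2^{r+1}x\}.
\end{equation}
This identity is enough when $m$ is a power of two. The following statement covers that case \cite[Proposition 1.1]{ETTW} together with the general one \cite[Theorem 1.2]{ETTW}.

\begin{theorem}
\label{sawtooth}
Let $r\geq 0$ and $m$ be integers with $M\leq m\leq 2M$, where $M=2^r$. Put $s_m=r+1+m/M$.
\begin{itemize}
\item[(i)] For all real $x$,
\begin{multline}\label{saw-ineq}
2g(x)+\sum_{\nu=1}^r g(2^\nu x)\\
+\sum_{\ell=M+1}^m\frac{m}{\ell(\ell-1)}
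\Bigl(g(\ell x)+g((2M+1-\ell)x)-g(x)\Bigr)\leq 1.
\end{multline}
After like terms are collected, the coefficients are nonnegative and sum to $s_m$. No valid inequality $\sum_{k=1}^m b_kg(kx)\leq 1$ has a larger coefficient sum.
\item[(ii)] Every Borel probability measure $\mu$ on $\R$ satisfies
$$\min_{1\leq k\leq m}\E_\mu g(kx)\leq\frac1{s_m}=\frac{2^r}{(r+1)2^r+m}.$$
Equality holds for
$$\mu_m=\frac1{s_m}\biggl(\sum_{\nu=1}^{r+1}\delta_{1/2^\nu}+\frac mM\,\delta_{1/(2m)}\biggr).$$
\end{itemize}
\end{theorem}

Up to notation, the identity \eqref{telescope}, the reduction to \eqref{key} below, and the calculation with $\mu_m$ come from \cite{ETTW}. The new step is the proof of \eqref{key}.

\begin{proof}
We first prove \eqref{saw-ineq}. By periodicity, take $0<x\leq 1$, so that $x-g(x)\geq 0$. Write
$$2Mx=j-\theta$$
with $j$ a positive integer and $0\leq\theta<1$, and put
$$d_\ell\coloneqq g(\ell x)+g((2M+1-\ell)x)-x+\theta.$$
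Modulo $1$, this is $2Mx+\theta=j$. So $d_\ell$ is an integer, and $d_\ell\leq 1$ because $g\leq\frac12$ and $\theta-x<1$. The sum \eqref{telescope} equals $1-x-\theta$, and the weights $\frac{m}{\ell(\ell-1)}$ add up to $\frac mM-1$. The left side of \eqref{saw-ineq} is therefore
$$1-\Bigl(2-\frac mM\Bigr)\bigl(x-g(x)\bigr)
+m\biggl(\sum_{\ell=M+1}^m\frac{d_\ell}{\ell(\ell-1)}-\frac\theta M\biggr),$$
and we only need
\begin{equation}\label{key}
\sum_{M<\ell\leq m;\;d_\ell=1}\frac1{\ell(\ell-1)}\leq\frac\theta M.
\end{equation}

Suppose that $d_\ell=1$. Since $g\leq\frac12$, we get $0\leq\frac12-g(\ell x)\leq\theta-x$. In other words, the odd integer $n=2(\ell x-g(\ell x))+1$ satisfies
\begin{equation}\label{block}
2\ell x\leq n\leq 2(\ell-1)x+2\theta.
\end{equation}
As $M<\ell\leq 2M$, this implies $2Mx<n<4Mx+2\theta$, and so $j\leq n<2j$.

Fix an odd $n$ that arises in this way. The integers $\ell\in(M,m]$ satisfying \eqref{block} form a block $p<\ell\leq q$ with $p\geq M$. Using \eqref{block} first with $\ell=q$ and then with $\ell=p+1$, we find that
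\begin{equation}\label{one-block}
\sum_{\ell=p+1}^q\frac1{\ell(\ell-1)}=\frac1p-\frac1q
\leq\frac{n-2px}{pn}\leq\frac{2\theta}{Mj}.
\end{equation}
For $n=j$ the bound can be halved, because then $n-2px\leq j-2Mx=\theta$. There are exactly $j/2$ odd integers in $[j,2j)$, provided that $j$ itself, when odd, is counted with weight $\frac12$. Summing \eqref{one-block} over $n$ thus gives at most $\frac j2\cdot\frac{2\theta}{Mj}=\frac\theta M$. This proves \eqref{key}, and with it \eqref{saw-ineq}.

For the remaining assertions we apply Proposition \ref{duality}. Only the functions $g(kx)$ with $1\leq k\leq m$ occur in \eqref{saw-ineq}. Their coefficients sum to $r+2+(\frac mM-1)=s_m$. They are nonnegative, since only $g(x)$ is ever subtracted, and its coefficient is at least $2-(\frac mM-1)\geq 1$. Finally, for $1\leq k\leq m$, identity \eqref{telescope} at $x=k/(2M)$ gives
\[
s_m\,\E_{\mu_m}g(kx)=\Bigl(1-\frac k{2M}\Bigr)+\frac mM\cdot\frac k{2m}=1.\qedhere
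\]
\end{proof}

\begin{remark}
The proof of \eqref{key} works for every positive integer $M$. Powers of two enter only through \eqref{telescope}.
\end{remark}

\section{The sine inequality by averaging}
\label{sectionsine}

We turn to the sine function, and to \cite[Theorem 2.1]{ETTW}. Fix a positive integer $m$, put $N=m+1$, and let $J$ be the set of odd integers in $[1,m]$. Define
$$w_j\coloneqq\frac2N\cot\frac{\pi j}{2N}>0\quad(j\in J),
\qquad c_m\coloneqq\sum_{j\in J}w_j.$$

\begin{theorem}
\label{sine}
With this notation, the following statements hold.
\begin{itemize}
\item[(i)] For all real $x$,
\begin{equation}\label{sine-ineq}
f(x)\coloneqq\sum_{j\in J}w_j
\biggl[\frac{N-j}N\sin jx+\frac jN\sin(N-j)x\biggr]\leq 1.
\end{equation}
The coefficients of $f(x)=\sum_{k=1}^m a_k\sin kx$ are nonnegative and sum to $c_m$. No valid inequality $\sum_{k=1}^m b_k\sin kx\leq 1$ has a larger coefficient sum.
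\item[(ii)] Every Borel probability measure $\mu$ on $\R$ satisfies
$$\min_{1\leq k\leq m}\E_\mu\sin kx\leq\frac1{c_m}.$$
Equality holds for $\mu_m=c_m^{-1}\sum_{j\in J}w_j\,\delta_{\pi j/N}$.
\end{itemize}
\end{theorem}

The identity \eqref{square} below appears in \cite{ETTW}, where it is proved by discrete Fourier inversion and related to an identity of Eisenstein and Stern. That paper also represents $f$ as the convolution of the Fej\'er kernel with a sampled square wave. It then bounds $f$ by locating all zeros of $f'$ and comparing translates of the kernel, with separate arguments for odd and even $m$.

We make two savings. First, the sampled Fej\'er kernel is a partition of unity, which removes the whole analysis of the shape of $f$. This fact is classical: the weights in Lemma \ref{average} are those of Jackson's interpolation polynomials \cite{Jackson}, \cite[Chapter X]{Zygmund}. Second, we use \eqref{square} twice, once for the moments of $\mu_m$ and once for the values being averaged. This makes it unnecessary to compute the Fourier coefficients of the sampled square wave, or to consider the parity of $m$.

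\begin{proof}
Each bracket in \eqref{sine-ineq} is a convex combination of $\sin x,\dots,\sin mx$, so the $a_k$ are nonnegative and sum to $c_m$. By Proposition \ref{duality}, it is enough to show that $\E_{\mu_m}\sin kx=1/c_m$ for $1\leq k\leq m$, and that $f\leq 1$.

Let $T$ be the set of the $N$ odd multiples of $\pi/N$ in $(-\pi,\pi]$. These points have spacing $2\pi/N$, so summing a geometric series gives
\begin{equation}\label{orth}
\sum_{t\in T}e^{int}=0\quad\text{for every integer $n$ not divisible by $N$}.
\end{equation}
Set $P(y)\coloneqq\sum_{j\in J}w_j\sin jy$. We claim that
\begin{equation}\label{square}
P(\pi k/N)=1\qquad(1\leq k\leq m).
\end{equation}
Indeed, $\cot(t/2)\bigl(\sin nt-\sin(n-1)t\bigr)=\cos nt+\cos(n-1)t$, whence
$$\cot(t/2)\sin kt=\sum_{n=1}^k\bigl(\cos nt+\cos(n-1)t\bigr).$$
Average this over $t\in T$. The right side has average $1$ by \eqref{orth}. The left side is even and vanishes at $\pi$, so its average is $\sum_{j\in J}w_j\sin(\pi jk/N)=P(\pi k/N)$. This proves \eqref{square}. The same sum is $c_m\E_{\mu_m}\sin kx$, so $\mu_m$ has the required moments.

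Now fix $x$. Lemma \ref{average} below provides weights $\lambda_t\geq 0$, with sum $1$ and independent of $j$, such that the $j$th bracket in \eqref{sine-ineq} is $\sum_{t\in T}\lambda_t\sin jt$. Hence
$$f(x)=\sum_{t\in T}\lambda_tP(t).$$
Since $P$ is odd and $P(\pi)=0$, identity \eqref{square} shows that $P(t)\in\{1,0,-1\}$ for all $t\in T$. Therefore $f(x)\leq 1$.
\end{proof}

\begin{lemma}
\label{average}
For each real $x$ there are numbers $\lambda_t\geq 0$, $t\in T$, with sum $1$ such that
$$\sum_{t\in T}\lambda_t\sin kt=\frac{N-k}N\sin kx+\frac kN\sin(N-k)x
\qquad(1\leq k\leq m).$$
\end{lemma}

\begin{proof}
Take
$$\lambda_t\coloneqq\biggl|\frac1N\sum_{n=0}^{N-1}e^{in(x-t)}\biggr|^2
=\frac1{N^2}\sum_{|n|<N}(N-|n|)\,e^{in(x-t)}.$$
For $0\leq k\leq m$, multiply by $e^{ikt}$ and sum over $T$. By \eqref{orth}, the only terms that survive are $n=k$ and, if $k>0$, $n=k-N$. Since $e^{iNt}=-1$ on $T$, the result is
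$$\sum_{t\in T}\lambda_te^{ikt}=\frac{N-k}N\,e^{ikx}-\frac kN\,e^{-i(N-k)x}.$$
For $k=0$ this says that $\sum_t\lambda_t=1$. For $k\geq 1$, take imaginary parts.
\end{proof}

\end{document}
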